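\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\cc}{\operatorname{cc}}
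\newcommand{\rk}{\operatorname{rk}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Two-row plethysms and split Kronecker squares]{Positive rules for two-row plethysms and split Kronecker squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a combinatorial rule, free of signs, for every coefficient of the plethysms $s_\tau[s_{(2)}]$ and $s_\tau[s_{(1,1)}]$ when $\tau$ has two rows. The same construction counts the two-row constituents of the symmetric and exterior squares of an arbitrary Specht module, and expands the three cubic plethysms of a rectangular Schur function. In particular, all of these coefficients are in $\#\mathsf{P}$.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest unsolved problems about symmetric functions is to find a combinatorial rule for the Schur expansion of a plethysm $s_\tau[s_\mu]$. The coefficients are multiplicities in a composite of two Schur functors, so they are non-negative, but the known general formulas for them involve cancellation. The Kronecker product presents the same difficulty, and the two questions appear side by side in Stanley's list \cite[Problems 9 and 10]{Stanley}. Between them lies the problem of splitting the Kronecker square of a Specht module $S^\lambda$ into its symmetric and exterior parts \cite{BB}.

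Rules are available for only a few infinite families. Littlewood expanded $s_\tau[s_{(2)}]$ and $s_\tau[s_{(1,1)}]$ when $\tau$ is a row or a column (see \cite{Mac}), Thrall treated cubes of a single row \cite{Thrall}, and Carr\'e and Leclerc treated all squares \cite{CL}. Pak, Panova and Swanson found a rule for the coefficient of a two-row Schur function in any plethysm \cite{PPS}. For Kronecker coefficients with two arbitrary indices, there are rules when the third index is a hook \cite{Blasiak} and, very recently, when it has two rows \cite{GF}. The splitting of a Kronecker square is known for special $\lambda$ and for special constituents \cite{BB}.

Our formulas resemble those of Brown, van Willigenburg and Zabrocki \cite{BWZ}. They call a multiplicity-free sum of Schur functions a \emph{rug}, and they write $s_{(d,d)}\ast s_{(d+k,d-k)}$ as a sum of translates of one rug. Their proof uses a bound on the height of the partitions: a column of full height can be split off, and what remains is a smaller problem of the same kind. The partitions $\lambda$ that occur in $s_\tau[s_{(1,1)}]$ have no such bound. We fix $\lambda$ and sum over $\tau$, whose height is at most $2$. Our main result, Theorem~\ref{thm:pleth}, rests on the identity
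\begin{equation}\label{eq:intro}
\sum_{\ell(\tau)\le 2}\langle s_\tau[s_{(1,1)}],s_\lambda\rangle\, s_\tau(x,y)
=\sum_\nu (xy)^{e(\nu)}\prod_{a,i} h_{m^a_i}\big[h_{P^a_i}\big](x,y),
\end{equation}
where $\nu$ runs over an explicit set of tuples of partitions. Each factor $xy$ is a full column of $\tau$. We keep splitting off such columns until only products of single rows remain, and those are expanded by the Pieri rule. The outcome is an explicit set whose size is $\langle s_\tau[s_{(1,1)}],s_\lambda\rangle$, for every two-row $\tau$ and every $\lambda$. Conjugating $\lambda$ gives the rule for $s_\tau[s_{(2)}]$.

These two families are the first case beyond Littlewood's one-row formulas. They count the covariants of a pencil of alternating forms, or of a pencil of quadrics, in any number of variables. The Jacobi--Trudi identity gives each coefficient as a difference of two sums of Littlewood--Richardson numbers, and the task is to remove the minus sign.

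The construction has two further applications. Theorem~\ref{thm:split} gives the multiplicity of every two-row Specht module in $\Sym^2S^\lambda$ and in $\bigwedge^2S^\lambda$, for all $\lambda$. Theorem~\ref{thm:cube} expands $s_\rho[s_{(d^r)}]$ for all $\rho\vdash3$ and all rectangles $(d^r)$, which extends Thrall's case $r=1$. We know of no earlier positive rule that covers any of these three families in full. The general plethysm and Kronecker problems are not settled here.

The closest earlier work is that of Kirillov \cite{Kir1,Kir2}. He wrote the principal specialization of $s_\lambda\ast s_\mu$ as a sum of products of Gaussian polynomials, and observed that the summands have a common centre of symmetry. Identity \eqref{eq:intro} is a type $D$ counterpart of his type $A$ formula. The passage from such products to a counting rule, by iterating the identity of O'Hara and Zeilberger \cite{OHara,Zeil}, is due to \cite{PPS} and is also used in \cite{GF}. We reach the products through the fusion product of Feigin and Loktev \cite{FL} and the filtration method of Feigin--Stoyanovsky \cite{FS} and Ardonne--Kedem \cite{AK}. What we add is the identification of the plethysms in type $D$, and the action of a diagram symmetry and of $S_3$ on the resulting sets. From \cite{BWZ} we take the term rug and its notation, but we do not need its theorems.

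Section~\ref{sec:back} defines the objects that we count and proves two lemmas on which everything else depends. Sections~\ref{sec:pleth}, \ref{sec:split} and~\ref{sec:cube} contain the three rules. Section~\ref{sec:cons} records what they imply about complexity.

\section{Background}\label{sec:back}

\subsection{Partitions and symmetric functions}
We follow the notation of \cite{Mac}. A partition $\pi$ has length $\ell(\pi)$, conjugate $\pi'$, and $m_i(\pi)$ parts equal to $i$. We put $Q_i(\pi)=\sum_j\min(i,\pi_j)$. A \emph{two-row shape} is a pair of integers $\tau=(\tau_1,\tau_2)$ with $\tau_1\ge\tau_2\ge0$. The Schur functor indexed by $\lambda$ is written $\mathbf S_\lambda$.

In two variables we have $s_\tau(x,y)=(xy)^{\tau_2}h_{\tau_1-\tau_2}(x,y)$, so the Pieri rule expresses any product of two Schur polynomials as a rug:
\begin{equation}\label{eq:CG}
s_\tau s_\sigma=\sum_{j=0}^{\min(\tau_1-\tau_2,\ \sigma_1-\sigma_2)} s_{\tau+\sigma+(-j,j)} .
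\end{equation}
When $\sigma=\tau$, the terms with $j$ even form the symmetric square and the others form the exterior square. Equivalently,
\begin{equation}\label{eq:adams}
s_\tau(x^2,y^2)=\sum_{j=0}^{\tau_1-\tau_2}(-1)^j s_{2\tau+(-j,j)}(x,y).
\end{equation}
The polynomial $h_m[h_P](x,y)$ is homogeneous of degree $mP$, and
\begin{equation}\label{eq:gauss}
h_m[h_P](q,q^2)=q^{mP}\qbin{m+P}{m}_q .
\end{equation}
A homogeneous polynomial in $x,y$ of known degree is determined by its value at $(q,q^2)$.

\subsection{Shaped sets}
A \emph{shaped set} is a finite set $\cA$ in which each element $A$ has a two-row shape $\sh(A)$. Extending the notation for rugs, we write
$$[\cA]=\sum_{A\in\cA}s_{\sh(A)}(x,y).$$
The \emph{shift} $\cA^{+e}$ is the same set with $(e,e)$ added to each shape. The \emph{product} $\cA\cB$ consists of the triples $(A,B,j)$ with $A\in\cA$, $B\in\cB$, and $j$ in the range of \eqref{eq:CG} for $\tau=\sh(A)$ and $\sigma=\sh(B)$. The shape of this triple is $\sh(A)+\sh(B)+(-j,j)$. Thus
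$$[\cA^{+e}]=(xy)^e[\cA]\qquad\text{and}\qquad[\cA\cB]=[\cA][\cB].$$
Longer products are bracketed from the left, and indexed products are taken in increasing order of the index. The empty product has one element, of shape $(0,0)$.

We define shaped sets $\cT(m,P)$ for $m\ge1$ and $P\ge0$. The set $\cT(1,P)$ has one element, of shape $(P,0)$. For $m\ge2$,
\begin{equation}\label{eq:T}
\cT(m,P)=\bigsqcup_{\pi\vdash m}\Big(\prod_i \cT\big(m_i(\pi),\,(P+2)i-2Q_i(\pi)\big)\Big)^{+\sum_j\pi'_j(\pi'_j-1)} .
\end{equation}
Here $i$ runs over the distinct parts of $\pi$, and $\pi$ is omitted if one of the second arguments is negative. The recursion terminates. Indeed, the first argument drops unless $\pi=(1^m)$, and in that case the second argument drops by $2m-2$. The elements of $\cT(m,P)$ are the marked trees of \cite{PPS}, up to the order of multiplication. The identity of O'Hara and Zeilberger \cite{OHara,Zeil} says that the polynomials $h_m[h_P](x,y)$ satisfy the recursion \eqref{eq:T}, and so
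\begin{equation}\label{eq:KOH}
[\cT(m,P)]=h_m[h_P](x,y).
\end{equation}

\subsection{Configurations}\label{sec:conf}
Let $\g$ be a complex simple Lie algebra of type $A$ or $D$, with simple roots $\alpha_a$ of squared length $2$. We write $a\sim b$ for adjacent nodes of the Dynkin diagram. Fix a node $r$ whose fundamental weight $\omega$ is minuscule, an integer $d\ge1$, and integers $n_a\ge0$. Put $\beta=\sum_a n_a\alpha_a$, and assume that $\mu=3d\omega-\beta$ is dominant.

A \emph{configuration} is a tuple $\nu=(\nu^a)$ of partitions with $\nu^a\vdash n_a$. Set $m^a_i=m_i(\nu^a)$ and
\begin{equation}\label{eq:vac}
P^a_i=3\delta_{ar}\min(i,d)-2Q_i(\nu^a)+\sum_{b\sim a}Q_i(\nu^b).
\end{equation}
Sums and products over $a,i$ will always run over the nodes $a$ and the distinct parts $i$ of $\nu^a$. We call $\nu$ \emph{admissible} if $P^a_i\ge0$ for all such pairs.

Admissibility is the same as asking that $P^a_i\ge0$ for every $i\ge1$. This is because $P^a_0=0$, $P^a_i=(\mu,\alpha_a)\ge0$ for large $i$, and $i\mapsto P^a_i$ is concave on each interval with no part of $\nu^a$ in its interior.

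Let $\gamma_j=\sum_a(\nu^a)'_j\,\alpha_a$ record the $j$th columns of $\nu$, and define
$$\cc(\nu)=\tfrac12\sum_j(\gamma_j,\gamma_j),\qquad D(\nu)=Q_d(\nu^r),\qquad e(\nu)=\cc(\nu)-D(\nu).$$
In terms of parts,
\begin{equation}\label{eq:cc}
\cc(\nu)=\sum_a\sum_{k,l}\min(\nu^a_k,\nu^a_l)-\sum_{\text{edges }ab}\ \sum_{k,l}\min(\nu^a_k,\nu^b_l).
\end{equation}
A minuscule weight has minimal length in its coset of the root lattice. Hence $\frac12(\gamma_j,\gamma_j)\ge(\gamma_j,\omega)=(\nu^r)'_j$, and $e(\nu)\ge0$. Our rules count elements of the shaped set
\begin{equation}\label{eq:C}
\cC=\bigsqcup_{\nu\text{ admissible}}\Big(\prod_a\cA_a(\nu)\Big)^{+e(\nu)},\qquad\text{where }\ \cA_a(\nu)=\prod_i\cT(m^a_i,P^a_i).
\end{equation}

Summing \eqref{eq:vac} over all parts gives
\begin{equation}\label{eq:centre}
\sum_{a,i}m^a_iP^a_i=3D(\nu)-2\cc(\nu).
\end{equation}
It follows that the shapes contributed by $\nu$ have size $2e(\nu)+\sum m^a_iP^a_i=D(\nu)$. Together with \eqref{eq:gauss} and \eqref{eq:KOH}, it also gives
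\begin{equation}\label{eq:Cq}
[\cC](q,q^2)=\sum_{\nu\text{ admissible}}q^{\cc(\nu)}\prod_{a,i}\qbin{m^a_i+P^a_i}{m^a_i}_q .
\end{equation}

Let $V(\mu)$ be the irreducible $\g$-module of highest weight $\mu$, and let $V=V(d\omega)$. Since $\omega$ is minuscule, $V$ is a Kirillov--Reshetikhin module. We will use the following case of the Kirillov--Reshetikhin formula. It is proved for all types in \cite{DFK}, and by bijections in \cite{KSS} for type $A$ and in \cite{OSSS} for type $D$.

\begin{proposition}\label{prop:KR}
The multiplicity of $V(\mu)$ in $V^{\otimes3}$ is
$$\sum_{\nu\ \mathrm{admissible}}\ \prod_{a,i}\binom{m^a_i+P^a_i}{m^a_i}.$$
\end{proposition}

\subsection{Fusion products}\label{sec:fusion}
Let $f_a$ be the lowering Chevalley generators of $\g$, and let $\n$ be the subalgebra they generate. Let $v_0$ be a highest weight vector of $V$, and put $v=v_0^{\otimes3}$. Choose distinct $c_1,c_2,c_3\in\C$, and let $Xt^k\in\g[t]$ act on $V^{\otimes3}$ as $\sum_l c_l^kX^{(l)}$, where $X^{(l)}$ acts on the $l$th factor.

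By Lagrange interpolation, $U(\n[t])v=V^{\otimes3}$. The degree in $t$ filters $V^{\otimes3}=U(\g[t])v$ by $\g$-submodules. The associated graded $\g[t]$-module $F=\bigoplus_kF_k$ is the \emph{fusion product} \cite{FL}. It is generated by $v$ over $\n[t]$. Let
$$E=(F/\n F)_\mu ,$$
so that $\dim E_k$ is the multiplicity of $V(\mu)$ in $F_k$.

Let $\theta$ be an involution of the Dynkin diagram, possibly the identity, which fixes $r$ and satisfies $n_{\theta a}=n_a$. It acts on $\g[t]$ by permuting the Chevalley generators, and on $V$ so as to fix $v_0$. Hence it acts on $F$ and on $E$.

For a configuration $\nu$, take one variable for each part of each $\nu^a$. Let $H_\nu$ be the space of polynomials that are symmetric in the variables of equal parts of the same $\nu^a$, and have degree at most $P^a_i$ in the variable of a part $i$ of $\nu^a$. A homogeneous polynomial $h\in H_\nu$ is placed in grade $\cc(\nu)+\deg h$. Then $H_\nu=0$ unless $\nu$ is admissible, in which case its Hilbert series is the term of $\nu$ in \eqref{eq:Cq}. The involution $\theta$ acts on $\bigoplus_\nu H_\nu$ by relabelling nodes.

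Without $\theta$, the next lemma is a special case of the results of \cite{AK,DFK}. We give the argument of \cite{FS,AK} in full, with a filtration chosen so that $\theta$ preserves it.

\begin{lemma}\label{lem:filt}
There is a graded isomorphism $E^*\cong\bigoplus_\nu H_\nu$ that commutes with $\theta$. In particular, for every choice of $c_1,c_2,c_3$,
$$\sum_k q^k\dim E_k=[\cC](q,q^2).$$
\end{lemma}

\begin{proof}
We begin with some relations in $F$. Put $f_a^-(z)=\sum_{k\ge0}(f_at^k)z^{-k-1}$. For $a\ne r$ we have $f_av_0=0$, and so $f^-_a(z)v=0$. We claim that
\begin{equation}\label{eq:pole}
f_r^-(z)^jv\ \text{ contains no power of $z$ below }-3\min(j,d).
\end{equation}
On $V^{\otimes3}$ the series $f_r^-(z)$ acts as $\sum_l f_r^{(l)}/(z-c_l)$, and $f_r^{d+1}v_0=0$. Therefore
$$\prod_l(z-c_l)^{\min(j,d)}\,f_r^-(z)^jv$$
is a polynomial in $z$. So for $p>3\min(j,d)$, the coefficient of $z^{-p}$ in $f_r^-(z)^jv$ is a linear combination of the coefficients of $z^{-p'}$ with $p'<p$. The former has degree $p-j$ in $t$ and the latter have smaller degree. This proves \eqref{eq:pole} in $F$.

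Next we attach a polynomial to each $\xi\in E_k^*$. Let
$$\widehat F=U(\n[t,t^{-1}])\otimes_{U(\n[t])}F .$$
By the Poincar\'e--Birkhoff--Witt theorem, $\widehat F/\n[t^{-1}]\widehat F=F/\n F$. We may thus view $\xi$ as a functional on $\widehat F$ that vanishes on $\n[t^{-1}]\widehat F$. Put $f_a(z)=\sum_{k\in\mathbb Z}(f_at^k)z^{-k-1}$. The series $f_a(z)$ and $f_b(w)$ commute unless $a\sim b$, and in that case $(z-w)[f_a(z),f_b(w)]=0$.

Take $n_a$ variables of \emph{colour} $a$ for each node $a$, and list all of them in some order $z_1,\dots,z_L$, with colours $a_1,\dots,a_L$. Each vector of $\widehat F$ is killed by $\n t^k$ for all large $k$. Hence the series
$$\Psi=\xi\big(f_{a_1}(z_1)\cdots f_{a_L}(z_L)v\big)$$
lies in the field $\C((z_1))\cdots((z_L))$. Define
\begin{equation}\label{eq:Phi}
\Phi=\Psi\prod_{z\text{ of colour }r}z^3\ \prod_{(z,w)}(z-w),
\end{equation}
where $(z,w)$ runs over the pairs of variables of adjacent colours, the colour of $z$ being the one nearer to $r$. By the commutation relations, $\Phi$ does not depend on the chosen order, and it is symmetric in the variables of each colour.

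Let $z$ have colour $a$. Placing $z$ last and using \eqref{eq:pole} with $j=1$, or $f_a^-(z)v=0$, shows that $\Phi$ has no negative powers of $z$. If $z$ is placed first, then $\Psi$ has no power of $z$ above $-2$, because $\xi$ vanishes on $\n[t^{-1}]\widehat F$. Thus $\Phi$ is a homogeneous polynomial, with
\begin{equation}\label{eq:deg}
\deg_z\Phi\le3\delta_{ar}-2+\sum_{b\sim a}n_b,\qquad \deg\Phi=3n_r+\sum_{\text{edges }ab}n_an_b-\sum_an_a-k .
\end{equation}
If $\Phi=0$, then $\Psi=0$ for every order. The elements $f_at^k$ generate $\n[t,t^{-1}]$, so $\xi=0$ in that case. We identify $E^*$ with the resulting space of polynomials $\Phi$. Since $\theta$ preserves the distance to $r$, it acts on this space by relabelling colours.

Suppose that $z,z'$ have colour $a$ and that $w$ has colour $b\sim a$. We claim that
\begin{equation}\label{eq:wheel}
\Phi=0\quad\text{when }z=z'=w .
\end{equation}
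Place these three variables consecutively, and expand the Serre relation
$$[f_a(z),[f_a(z'),f_b(w)]]=0$$
to obtain a relation among four series $\Psi$. Multiply it by all the factors in \eqref{eq:Phi} except $\pm(z-w)$ and $\pm(z'-w)$. Up to a common sign, each of the four series becomes $\Phi$ times an expansion of $(z-w)^{-1}(z'-w)^{-1}$. The expansion of each factor is determined by which of its two variables comes first. The two expansions of $(z-w)^{-1}$ differ by $\delta(z,w)=\sum_{k\in\mathbb Z}z^{-k-1}w^k$. So the relation reads $\Phi\,\delta(z,w)\,\delta(z',w)=0$, which is \eqref{eq:wheel}.

For any configuration $\nu$, group the variables of colour $a$ according to the parts of $\nu^a$, and replace each group by a single variable. Call the resulting polynomial $\Phi_\nu$. Let $\rk(\nu)$ be the sum over $a$ of the number of partitions of $n_a$ that are lexicographically smaller than $\nu^a$, and put
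$$W_p=\{\Phi\in E^*:\ \Phi_\nu=0\text{ whenever }\rk(\nu)>p\}.$$
These subspaces are graded and stable under $\theta$, and they increase to $E^*$. Also $W_{-1}=0$, since $\Phi_\nu=\Phi$ when all parts of $\nu$ are $1$.

Let $\Phi\in W_p$ and $\rk(\nu)=p$, and let $u,u'$ be the variables of two different parts, of sizes $i,j$. We show that $\Phi_\nu$ is divisible by
\begin{enumerate}
\item $u^{3(i-\min(i,d))}$, if $u$ has colour $r$;
\item $(u-u')^{ij-\min(i,j)}$, if $u$ and $u'$ have adjacent colours;
\item $(u-u')^{2\min(i,j)}$, if $u$ and $u'$ have the same colour.
\end{enumerate}

For (1), place the $i$ variables of the group last. Their series commute, so each of them occurs in $\Psi$ with exponents at least $-3$, and we may set them all equal to $u$. Now $f_r(u)-f_r^-(u)$ has no negative powers of $u$ and commutes with $f_r^-(u)$. By \eqref{eq:pole}, $f_r(u)^iv$ has no power of $u$ below $-3\min(i,d)$. The factor $u^{3i}$ from \eqref{eq:Phi} then gives (1).

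For (2), we may assume $i\ge j$. Let $z_1,\dots,z_i$ be the first group and let $w$ belong to the second. Expand $\Phi$ in powers of $z_1-w,\dots,z_i-w$. By \eqref{eq:wheel}, each monomial omits at most one of these differences. So setting $z_1=\dots=z_i=u$ yields a multiple of $(u-w)^{i-1}$. This holds for each of the $j$ choices of $w$, and (2) follows.

For (3), let $u$ and $u'$ belong to the parts $\nu^a_l$ and $\nu^a_{l'}$, with $l<l'$, so that $i\ge j$. Specialize the other colours according to $\nu$. In colour $a$, specialize only the first $l$ groups, and let $w$ be one of the remaining variables. Setting $w=u$ gives $\Phi_{\tilde\nu}$, where $\tilde\nu^a$ consists of $\nu^a_1,\dots,\nu^a_{l-1},\nu^a_l+1$ and parts equal to $1$. This partition is lexicographically larger than $\nu^a$, so $\Phi_{\tilde\nu}=0$. By symmetry, the derivative with respect to $w$ at $w=u$ is $\frac1{i+1}\partial_u\Phi_{\tilde\nu}=0$. Hence $(w-u)^2$ is a factor for each remaining $w$, and (3) follows.

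Let $B_\nu$ be the product of all the factors (1), (2) and (3), with the differences in (2) oriented as in \eqref{eq:Phi}. The factors are pairwise coprime, so $\Phi_\nu=B_\nu h$ for a polynomial $h$. This polynomial is symmetric in the variables of equal parts of the same colour. If $u$ belongs to a part $i$ of $\nu^a$, then
$$\deg_uB_\nu=3\delta_{ar}\big(i-\min(i,d)\big)+2\big(Q_i(\nu^a)-i\big)+\sum_{b\sim a}\big(in_b-Q_i(\nu^b)\big).$$
Subtracting this from $i$ times the first bound in \eqref{eq:deg} gives $\deg_uh\le P^a_i$. By \eqref{eq:cc}, the total degree of $B_\nu$ is
$$3n_r-3D(\nu)+\cc(\nu)-\sum_an_a+\sum_{\text{edges }ab}n_an_b .$$
So \eqref{eq:deg} and \eqref{eq:centre} give $\deg h=\cc(\nu)+\sum m^a_iP^a_i-k$. Now replace each variable $u$ in $h$ by $1/u$, and multiply by $u^{P^a_i}$. The result is an element of $H_\nu$ of grade $k$.

We have constructed graded injections
$$W_p/W_{p-1}\longrightarrow\bigoplus_{\rk(\nu)=p}H_\nu .$$
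They commute with $\theta$, because relabelling carries $B_\nu$ to $B_{\theta\nu}$. By Proposition~\ref{prop:KR} we have $\dim E=\sum_\nu\dim H_\nu$, so they are all bijections. Since $\theta^2=1$, the filtration splits compatibly with $\theta$ and with the grading. The last assertion of the lemma follows from \eqref{eq:Cq}.
\end{proof}

Write $\n=\n_0\oplus\p$, where $\n_0$ is generated by the $f_a$ with $a\ne r$, and $\p$ is spanned by the remaining negative root vectors. Since $\omega$ is minuscule, $\p$ is an abelian ideal of $\n$, and it is generated by $f_r$ under the adjoint action of $\n_0$. Let $\C^2$ have basis $t,t^2$, graded by the degree in $t$. For $n=n_r$, put
$$N=\Big(\Sym^n(\p\otimes\C^2)\big/\n_0\Sym^n(\p\otimes\C^2)\Big)_{-\beta}.$$
This is the multiplicity space in $\Sym^n(\p\otimes\C^2)$ of the irreducible module of highest weight $-\beta$ for the Levi subalgebra obtained by deleting $r$. It carries commuting actions of $GL_2$ and $\theta$.

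\begin{lemma}\label{lem:stable}
If $d=n_r=n$, then there is a graded isomorphism $N\cong E$ that commutes with $\theta$, and the $GL_2$-character of $N$ is $[\cC]$.
\end{lemma}

\begin{proof}
The annihilator of $v\in F$ in $\n[t]$ is a subalgebra. It contains $\n_0[t]$, and by \eqref{eq:pole} it contains $f_rt^k$ for $k\ge3$. So it contains $\p t^k$ for $k\ge3$, and we obtain a surjection
$$\Sym(\p\oplus\p t\oplus\p t^2)\longrightarrow F .$$
This map preserves the degree in $t$ and commutes with $\theta$ and $\n$. On the left, $\n_0$ acts by derivations and $\p$ acts by multiplication.

The module $V$ is the quotient of $U(\n)$ by the left ideal generated by $\n_0$ and $f_r^{d+1}$. Hence, if we grade $V$ by the number of factors $f_r$, its part of degree $j$ is $\Sym^j\p$ for $j\le d$. Comparing dimensions shows that the surjection is bijective in degrees at most $d=n$. We now take $\n$-coinvariants. Dividing by $\p$ removes the summand $\p t^0$, and so $N\cong E$.

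By Lemma~\ref{lem:filt}, the character of $N$ agrees with $[\cC]$ at $(q,q^2)$. Both are homogeneous of degree $n$, since $D(\nu)=Q_n(\nu^r)=n$ for every $\nu$. Therefore they are equal.
\end{proof}

\section{The plethysms $s_\tau[s_{(1,1)}]$ and $s_\tau[s_{(2)}]$}\label{sec:pleth}

Let $n\ge1$ and $\lambda\vdash2n$, and put $\ell=\max(4,\ell(\lambda))$. We use the diagram $D_\ell$ formed by a path $1,2,\dots,\ell-1$ and a node $0$ joined to $2$. Take $r=0$, $d=n$, and
\begin{equation}\label{eq:Dsizes}
n_0=n,\qquad n_1=n-\lambda_1,\qquad n_a=\lambda_{a+1}+\lambda_{a+2}+\cdots\quad(2\le a<\ell).
\end{equation}
Let $\cP(\lambda)$ be the shaped set \eqref{eq:C} for these data. If $\lambda_1>n$, then $\cP(\lambda)$ is empty.

\begin{theorem}\label{thm:pleth}
For every two-row shape $\tau$ of size $n$ and every $\lambda\vdash2n$,
$$\langle s_\tau[s_{(1,1)}],s_\lambda\rangle=\#\{A\in\cP(\lambda):\ \sh(A)=\tau\}.$$
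\end{theorem}

The inner function has even degree, so the involution $s_\lambda\mapsto s_{\lambda'}$ sends $s_\tau[s_{(1,1)}]$ to $s_\tau[s_{(2)}]$ \cite[I.8, Example 1]{Mac}. The theorem can therefore be restated for quadrics.

\begin{corollary}\label{cor:sym}
For every two-row shape $\tau$ of size $n$ and every $\lambda\vdash2n$,
$$\langle s_\tau[s_{(2)}],s_\lambda\rangle=\#\{A\in\cP(\lambda'):\ \sh(A)=\tau\}.$$
\end{corollary}

\begin{example}
Let $\lambda=(2,2,1,1)$, so that $(n_0,n_1,n_2,n_3)=(3,1,2,1)$. The condition $P^1_1\ge0$ forces $\nu^2=(1,1)$. Then $P^2_1=\ell(\nu^0)-2$ and $P^0_1=5-2\ell(\nu^0)$, which forces $\nu^0=(2,1)$. For this configuration $P^0_1=1$ and $P^0_2=2$, while the other numbers $P^a_i$ attached to parts are $0$, and $e(\nu)=0$. Hence
$$[\cP(\lambda)]=h_1h_2=s_{(3)}+s_{(2,1)}.$$
So $s_{(2,2,1,1)}$ occurs once in each of $s_{(3)}[s_{(1,1)}]$ and $s_{(2,1)}[s_{(1,1)}]$.
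\end{example}

\begin{proof}[Proof of Theorem \ref{thm:pleth}]
No variable has exponent above $n$ in $s_\tau[s_{(1,1)}]$, so we may assume $\lambda_1\le n$. Realize the simple roots as
$$\alpha_0=-\varepsilon_1-\varepsilon_2,\qquad \alpha_a=\varepsilon_a-\varepsilon_{a+1}\quad(1\le a<\ell).$$
Node $0$ is a spin node, and so $\omega$ is minuscule. The Levi subalgebra obtained by deleting it is $\mathfrak{gl}_\ell$. The weights of $\p$ are the $\varepsilon_i+\varepsilon_j$ with $i<j$, so $\p\cong\bigwedge^2\C^\ell$.

The sizes \eqref{eq:Dsizes} say exactly that $-\beta=\sum_i\lambda_i\varepsilon_i$. The weight $\mu$ is dominant, since $(\mu,\alpha_a)=\lambda_a-\lambda_{a+1}$ for $a\ge1$ and $(\mu,\alpha_0)=3n-\lambda_1-\lambda_2$. Thus $N$ is the multiplicity space of $\mathbf S_\lambda\C^\ell$ in
$$\Sym^n\Big({\textstyle\bigwedge^2}\C^\ell\otimes\C^2\Big)=\bigoplus_\tau\mathbf S_\tau\Big({\textstyle\bigwedge^2}\C^\ell\Big)\otimes\mathbf S_\tau\C^2 ,$$
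where we have used the Cauchy decomposition. The character of $N$ is therefore the left side of \eqref{eq:intro}. By Lemma~\ref{lem:stable} it equals $[\cP(\lambda)]$, which is the right side of \eqref{eq:intro}. Comparing the coefficients of $s_\tau(x,y)$ completes the proof.
\end{proof}

\section{The Kronecker square $s_\lambda\ast s_\lambda$}\label{sec:split}

Let $\lambda\vdash n\ge1$ have length $\ell$. We use the diagram $A_{2\ell-1}$, with its nodes labelled in order by the integers $-\ell<a<\ell$. Take $r=0$, $d=n$, and
$$n_a=n_{-a}=\lambda_{a+1}+\lambda_{a+2}+\cdots\qquad(0\le a<\ell).$$
Let $\theta$ be the reflection $a\mapsto-a$. We bracket the product in \eqref{eq:C} so as to respect this reflection. For an admissible $\nu$, put
$$\cL(\nu)=\cA_{-1}(\nu)\cdots\cA_{1-\ell}(\nu),\qquad \cR(\nu)=\cA_{1}(\nu)\cdots\cA_{\ell-1}(\nu),$$
and define
$$\cK(\lambda)=\bigsqcup_{\nu\text{ admissible}}\Big(\big(\cL(\nu)\,\cR(\nu)\big)\,\cA_0(\nu)\Big)^{+e(\nu)} .$$
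An element of $\cK(\lambda)$ is a tuple $(\nu,L,R,j,A,j')$, where $j$ and $j'$ come from the two products. Since $\cL(\theta\nu)=\cR(\nu)$, the \emph{mirror map}
$$(\nu,L,R,j,A,j')\longmapsto(\theta\nu,R,L,j,A,j')$$
is an involution of $\cK(\lambda)$, and it preserves shapes. We call a fixed point \emph{even} or \emph{odd} according to the parity of $j$.

\begin{theorem}\label{thm:split}
Let $\tau$ be a two-row shape of size $n$, and consider the mirror map on the elements of $\cK(\lambda)$ of shape $\tau$.
\begin{enumerate}
\item The multiplicity of $S^\tau$ in $\Sym^2S^\lambda$ is the number of two-element orbits plus the number of even fixed points.
\item The multiplicity of $S^\tau$ in $\bigwedge^2S^\lambda$ is the number of two-element orbits plus the number of odd fixed points.
\end{enumerate}
\end{theorem}

\begin{remark}
The sum of these two multiplicities is a two-row Kronecker coefficient, for which \cite{GF} already gives a positive rule. The new information is how that sum is divided.
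\end{remark}

\begin{example}
For $\lambda=(3,2,1)$ the admissible configurations are
$$\big((1),(2,1),\pi,(2,1),(1)\big)\qquad\text{with }\pi=(3,2,1)\text{ or }(2,2,2).$$
In the first, $[\cL]=[\cR]=1$ and $[\cA_0]=h_1h_2h_3$, and all elements are even fixed points. In the second, $[\cL]=[\cR]=h_1$, $[\cA_0]=1$ and $e(\nu)=2$. This gives an even fixed point of shape $(4,2)$ and an odd one of shape $(3,3)$. So the two-row part of $\Sym^2S^\lambda$ is
$$S^{(6)}\oplus2S^{(5,1)}\oplus3S^{(4,2)}\oplus S^{(3,3)},$$
and the two-row part of $\bigwedge^2S^\lambda$ is $S^{(3,3)}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:split}]
The weight $\mu$ is dominant, since $(\mu,\alpha_{\pm a})=\lambda_a-\lambda_{a+1}$ for $a\ge1$ and $(\mu,\alpha_0)\ge n$. Identify $\p$ with $\C^\ell\otimes\C^\ell$ so that $f_0$ is the tensor square of the first basis vector, and so that $f_{-a}$ and $f_a$ act as the matrix unit $E_{a+1,a}$ on the first and second factor. The action of $\theta$ on $\p$ and the exchange of the two factors both fix the generator $f_0$, and both interchange the actions of $f_a$ and $f_{-a}$. Hence they coincide.

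By Schur--Weyl duality,
$$\Sym^n(\C^\ell\otimes\C^\ell\otimes\C^2)=\bigoplus_{\kappa,\eta,\tau}\mathbf S_\kappa\C^\ell\otimes\mathbf S_\eta\C^\ell\otimes\mathbf S_\tau\C^2\otimes\big(S^\kappa\otimes S^\eta\otimes S^\tau\big)^{S_n}.$$
Our choice of the $n_a$ selects the highest weight line in the summands with $\kappa=\eta=\lambda$. Therefore
$$N=\bigoplus_\tau\mathbf S_\tau\C^2\otimes\big(S^\lambda\otimes S^\lambda\otimes S^\tau\big)^{S_n},$$
and $\theta$ exchanges the two copies of $S^\lambda$. Let $b^+_\tau$ and $b^-_\tau$ be the multiplicities in (1) and (2). Since $[\cK(\lambda)]=[\cC]$, Lemma~\ref{lem:stable} shows that $b^+_\tau+b^-_\tau$ is the number of elements of $\cK(\lambda)$ of shape $\tau$.

The graded trace of $\theta$ on $N$ is $\sum_\tau(b^+_\tau-b^-_\tau)s_\tau(q,q^2)$. By Lemmas~\ref{lem:filt} and~\ref{lem:stable} we may compute it on $\bigoplus_\nu H_\nu$, where only the $\nu$ with $\theta\nu=\nu$ contribute. For such a $\nu$ we have $H_\nu=H'\otimes H_0\otimes H'$, with factors belonging to the nodes $a<0$, $a=0$ and $a>0$. The involution exchanges the outer factors, so its graded trace on $H_\nu$ is
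$$q^{\cc(\nu)}\prod_i\qbin{m^0_i+P^0_i}{m^0_i}_q\ \prod_{a>0,\,i}\qbin{m^a_i+P^a_i}{m^a_i}_{q^2}.$$
By \eqref{eq:gauss}, \eqref{eq:KOH} and \eqref{eq:centre}, this is the value at $(q,q^2)$ of
$$(xy)^{e(\nu)}\,[\cR(\nu)](x^2,y^2)\,[\cA_0(\nu)](x,y),$$
which is homogeneous of degree $n$. By \eqref{eq:adams},
$$[\cR(\nu)](x^2,y^2)=\sum_{(R,R,j)\in\cR(\nu)\cR(\nu)}(-1)^js_{\sh(R,R,j)}(x,y).$$
Multiplying by $[\cA_0(\nu)]$ and summing over $\nu$, we find that $b^+_\tau-b^-_\tau$ is the number of even fixed points of shape $\tau$ minus the number of odd ones. Solving for $b^+_\tau$ and $b^-_\tau$ gives the theorem.
\end{proof}

\section{The plethysms $s_\rho[s_{(d^r)}]$ for $\rho\vdash3$}\label{sec:cube}

So far we have taken $d=n_r$. For general $d$ the shapes in $\cC$ can have different sizes, and they describe the action of $S_3$ on the tensor factors.

Let $d,r\ge1$ and $\lambda\vdash3dr$, and put $\ell=\max(r+1,\ell(\lambda))$. We use the diagram $A_{\ell-1}$ with nodes $1,\dots,\ell-1$, the given $r$ and $d$, and
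$$n_a=3d\min(a,r)-(\lambda_1+\dots+\lambda_a).$$
Let $\cQ(\lambda)$ be the shaped set \eqref{eq:C} for these data. If some $n_a$ is negative, then $\cQ(\lambda)$ is empty.

\begin{theorem}\label{thm:cube}
Let $\rho\vdash3$. Then $\langle s_\rho[s_{(d^r)}],s_\lambda\rangle$ is the number of triples $(A,i,j)$, with $A\in\cQ(\lambda)$ and integers $i,j\ge0$, such that $\tau=\sh(A)$ satisfies
$$\tau_1-\tau_2-2i-3j\in
\begin{cases}
\{0\}&\text{if $\rho=(3)$ and $\tau_2$ is even, or $\rho=(1^3)$ and $\tau_2$ is odd,}\\
\{3\}&\text{if $\rho=(3)$ and $\tau_2$ is odd, or $\rho=(1^3)$ and $\tau_2$ is even,}\\
\{1,2\}&\text{if $\rho=(2,1)$.}
\end{cases}$$
\end{theorem}

\begin{remark}
The idea of reading the trace of a cyclic permutation from a graded multiplicity at a root of unity goes back to \cite{LLT}, and it is carried out with fusion products in \cite{FK}. By itself it handles $\rho=(2,1)$. The decomposition \eqref{eq:C} is what lets us separate $(3)$ from $(1^3)$ without subtraction.
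\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Here $V=\mathbf S_{(d^r)}\C^\ell$ and $V(\mu)=\mathbf S_\lambda\C^\ell$. If some $n_a$ is negative, then $\lambda$ is not a weight of $V^{\otimes3}$ and both sides vanish. Otherwise let $M=\operatorname{Hom}_\g(V(\mu),V^{\otimes3})$. By Schur--Weyl duality, the coefficient we want is the multiplicity of $S^\rho$ in $M$.

Let $\zeta$ be a primitive cube root of unity, and take $(c_1,c_2,c_3)=(1,\zeta,\zeta^2)$ in Section~\ref{sec:fusion}. Multiplication by $\zeta$ permutes the $c_l$. So there is a $3$-cycle $\sigma$ of the tensor factors such that
$$\sigma\,(Xt^k)\,\sigma^{-1}=\zeta^k\,Xt^k\quad\text{on }V^{\otimes3},\qquad \sigma v=v .$$
Then $\sigma$ preserves the filtration and acts on $F_k$ as $\zeta^k$. By Lemma~\ref{lem:filt}, its trace on $M$ is $[\cQ(\lambda)](\zeta,\zeta^2)$. The same argument with $(c_1,c_2,c_3)=(1,-1,0)$ shows that a transposition has trace $[\cQ(\lambda)](-1,1)$. Finally, $\dim M=[\cQ(\lambda)](1,1)$.

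The pairs $(\zeta,\zeta^2)$, $(-1,1)$ and $(1,1)$ are the eigenvalues of the corresponding elements of $S_3$ on the two-dimensional module $U=S^{(2,1)}$. Hence
$$M\cong\bigoplus_{A\in\cQ(\lambda)}\mathbf S_{\sh(A)}U,\qquad\text{where }\ \mathbf S_\tau U=\operatorname{sgn}^{\tau_2}\otimes\Sym^{\tau_1-\tau_2}U .$$
The algebra $\Sym U$ is free over its invariants, which form a polynomial ring with generators of degrees $2$ and $3$. Its coinvariant algebra has the trivial module in degree $0$, a copy of $U$ in each of the degrees $1$ and $2$, and the sign module in degree $3$. Since $\operatorname{sgn}\otimes U\cong U$, the theorem follows.
\end{proof}

\section{Consequences for complexity}\label{sec:cons}

Membership in $\#\mathsf P$ is the usual formal test of whether a family of numbers has a combinatorial interpretation; see the discussion in \cite{PPS}. The rules above pass it.

\begin{corollary}
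With the partitions given in unary, the following functions are in $\#\mathsf P$:
\begin{enumerate}
\item $\langle s_\tau[s_{(2)}],s_\lambda\rangle$ and $\langle s_\tau[s_{(1,1)}],s_\lambda\rangle$, for $\ell(\tau)\le2$;
\item the multiplicities of $S^\tau$ in $\Sym^2S^\lambda$ and in $\bigwedge^2S^\lambda$, for $\ell(\tau)\le2$;
\item $\langle s_\rho[s_{(d^r)}],s_\lambda\rangle$, for $\rho\vdash3$.
\end{enumerate}
In each case $\lambda$ is arbitrary.
\end{corollary}

\begin{proof}
In each rule the number of nodes, the sizes $n_a$ and the numbers $P^a_i$ are bounded by a polynomial in the input size. Admissibility is checked directly from \eqref{eq:vac}.

An element of $\cT(m,P)$ is recorded by a rooted tree. Each inner vertex carries the partition $\pi$ chosen in \eqref{eq:T}, together with the integers $j$ that arise from multiplying its children. If $(m',P')$ runs over the children of $(m,P)$, then
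$$\sum m'=\ell(\pi)\le m\qquad\text{and}\qquad\sum m'P'=mP-2\sum_j\pi'_j(\pi'_j-1)\le mP .$$
So the tree has at most $m$ leaves. Each child has $m'<m$, or else $m'=m$ and $P'<P$. Thus $m+mP$ strictly decreases along every edge, and the depth is at most $m+mP$.

It follows that each object we count has a unique encoding of polynomial length, from which its validity and its shape can be found in polynomial time. In Theorem~\ref{thm:split}, we represent a two-element orbit by the member whose encoding is lexicographically smaller.
\end{proof}

\end{document}
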